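\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Ep}{\mathcal E^{\mathrm{per}}}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmd}{\,\mathrm d}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title[Exactly periodic froth]{Exactly periodic froth in a non local free energy functional with competing interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the mean field free energy of a one dimensional spin system with a ferromagnetic interaction of range $1$ and an antiferromagnetic one of range $\g^{-1}\gg1$. Butt\`a, Esposito, Giuliani and Marra showed that its low energy states are approximately periodic, and asked whether the infinite volume minimizers are exactly periodic. We prove that they are, for all small $\g$, and that they are unique up to translations. Minimizers on large circles are exactly periodic too, whether or not the length is a multiple of the optimal period. We also determine the excess energy of an arbitrary profile up to constant factors, uniformly in $\g$ and in the volume, and we compute the first correction to the sharp interface energy, which has relative order $\g^{2/3}$. Neither interaction has to be reflection positive. It suffices that the Fourier transform of the long range potential be positive and satisfy a monotonicity condition at infinity; an example shows that positivity alone is not enough. The proof combines a finite range Fourier minorant of the long range potential with a coarse graining whose errors vanish on periodic profiles.
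\end{abstract}

\maketitle

\section{Introduction and description of the model}
\label{sec:1}

When an attractive force is opposed by a repulsive one of much longer range, a system may prefer to break into many domains of intermediate size. Lebowitz and Penrose \cite{LP} predicted such a ``froth'' for Kac potentials, and one expects its domains to be arranged periodically. In one dimension periodicity has been proved for Coulomb-type repulsion \cite{M,RW,CO} and for reflection positive repulsion \cite{GLL1,GLL2,GLL3}. Exact stripes have also been obtained in higher dimension \cite{GS,DR,DKR}, most recently for the isotropic sharp interface Coulomb and Yukawa energies \cite{R}. In these works the attraction is local: it is a gradient term, a perimeter or a nearest neighbor coupling. Finite range perturbations are allowed in \cite{GLL3}, but for two-valued profiles, where their effect is to renormalize the surface tension.

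The functional that arises from Ising spins in the Kac limit has a non local attraction. A \emph{profile} is a measurable function with values in $[-1,1]$, defined up to null sets. Its free energy in an interval $I$ is
\begin{equation}\label{model}
\begin{split}
\E_I[\phi]&=\E^0_I[\phi]+\frac12\int_I\!\int_I\phi(x)V(x-y)\phi(y)\rmd x\rmd y\;,\qquad V(x)=\g v(\g x)\;,\\
\E^0_I[\phi]&=\int_IF(\phi(x))\rmd x+\frac14\int_I\!\int_IJ(x-y)[\phi(x)-\phi(y)]^2\rmd x\rmd y\;.
\end{split}
\end{equation}
Here $J\ge0$ is smooth, even, non increasing on $[0,\infty)$, with support $[-1,1]$ and integral $\widehat J_0$. Moreover
\[
F(t)=S(t)-\frac{\widehat J_0t^2}2+\mathrm{const.}\;,\qquad S(t)=\frac1\beta\Big(\frac{1+t}2\log\frac{1+t}2+\frac{1-t}2\log\frac{1-t}2\Big)\;,
\]
with the constant fixed by $\min F=0$. We assume $\beta\widehat J_0>1$. Then $F$ vanishes at two points $\pm m$, with $F''(m)>0$, that is $\beta\widehat J_0(1-m^2)<1$.

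This functional was studied by Butt\`a, Esposito, Giuliani and Marra \cite{BEGM}, for reflection positive $v$. They compared it with a sharp interface functional, and deduced that profiles of low energy are approximately periodic outside a small fraction of the volume. The comparison has an error proportional to the volume, so it does not decide whether the infinite volume minimizers are exactly periodic. That question is posed in \cite[Section 6]{BEGM} and, to our knowledge, has remained open. Here we answer it affirmatively, for a larger class of potentials, and we obtain sharp counterparts of the two main theorems of \cite{BEGM}.

\section{Main results and strategy of the proof}
\label{sec:2}

We use the following facts about the short range energy \cite{DOPT1,DOPT2,P}. Let $\tau$ be the infimum of $\E^0_\R$ over the profiles with $\limsup_{x\to-\infty}\phi<0<\liminf_{x\to+\infty}\phi$. Then $\tau>0$, and the minimizers are exactly the translates of the \emph{instanton} $q$. This is an odd, strictly increasing solution of $q=\tanh(\beta J*q)$, which tends exponentially fast to $\pm m$ at $\pm\infty$.

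The potentials considered in \cite{BEGM} are those of the form
\begin{equation}\tag{E}
v(x)=\lambda\int\mu(\mathrm d\alpha)\,\rme^{-\alpha|x|}\;,
\end{equation}
with $\lambda>0$ and $\mu$ a probability measure with compact support in $(0,\infty)$. For them, sharp interfaces at mutual distance $h$ have energy per unit length
\[
e(h)=\frac\tau h+\lambda m^2\int\frac{\mu(\mathrm d\alpha)}\alpha\Big(1-\frac{\tanh(\alpha\g h/2)}{\alpha\g h/2}\Big)\;.
\]
If $a=|v'(0^+)|$, the minimum point $h^*$ of $e$ satisfies
\begin{equation}\label{hstar}
h^*=\Big(\frac{6\tau}{am^2\g^2}\Big)^{1/3}(1+O(\g^{2/3}))\;,\qquad e(h^*)=\frac{am^2}4(\g h^*)^2(1+O(\g^{2/3}))\;.
\end{equation}
Let $E_0(L)=\inf\E_{[0,L]}$. Theorem 2.1 of \cite{BEGM} states that
\begin{equation}\label{old}
\lim_{L\to\infty}E_0(L)/L=e(h^*)(1+r(\g))\;,\qquad |r(\g)|\le C_\delta\g^{\frac13-\delta}\quad(0<\delta<\tfrac13)\;.
\end{equation}
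Theorem 2.2 there describes the block averages of the profiles whose energy is at most $E_0(L)+L\g^{\frac23+\e_0}$, for $\e_0<\frac13$.

We only require the following condition, where $\hat v(p)=\int v(x)\rme^{-ipx}\rmd x$.

\smallskip
\noindent(V) \emph{The function $v$ is real and even, $\int(1+|x|)|v(x)|\rmd x<\infty$, $\hat v>0$, and for some $b>1$ and $p_0>0$ the function $p^{1+b}\hat v'(p)$ is non decreasing on $[p_0,\infty)$.}
\smallskip

\noindent It holds for the class (E), with $b=3/2$. It also holds for potentials that are not reflection positive, such as $\rme^{-x^2}$, $(1+|x|)\rme^{-|x|}$ and $\rme^{-|x|}\cos x$.

For a profile on $\R$, the coupling between a bounded interval $I$ and its complement is
\[
\mc C_I[\phi]=\int_I\!\int_{I^c}\Big\{\frac12J(x-y)[\phi(x)-\phi(y)]^2+\phi(x)V(x-y)\phi(y)\Big\}\rmd y\rmd x\;.
\]
We call $\phi$ an \emph{infinite volume minimizer} if, for every bounded $I$, it minimizes $\E_I+\mc C_I$ among the profiles equal to $\phi$ outside $I$. If $\phi$ is $L$-periodic, its energy with periodic boundary conditions is
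\begin{equation}\label{per}
\Ep_L[\phi]=\E_I[\phi]+\frac12\mc C_I[\phi]=\int_0^LF(\phi)+\frac12\big\langle\phi,\widehat J_0\phi-J*\phi+V*\phi\big\rangle\;,\qquad|I|=L\;.
\end{equation}
Scalar products and norms of $L$-periodic functions refer to $[0,L]$, and $\|\cdot\|$ is the $L^2$ norm. A profile is \emph{simply periodic} with width $h$ if, after a translation, $\phi(x+h)=-\phi(x)$ and $\phi\ge0$ on $(0,h)$.

\begin{theorem}\label{thm:1}
Assume {\rm(V)} and let $\g$ be small enough. There are a number $e_\g$ and an odd, $C^1$, simply periodic profile $\phi_\g$, of width $h_\g$, with the following properties.
\begin{enumerate}
\item[(I)] The infinite volume minimizers are exactly the translates of $\phi_\g$.
\item[(II)] For all $L>0$ and all $L$-periodic $\phi$ one has $\Ep_L[\phi]\ge Le_\g$, with equality if and only if $\phi$ is a translate of $\phi_\g$.
\item[(III)] For every $L\ge L_0(\g)$ the functional $\Ep_L$ has, up to translations, one or two minimizers, and they are simply periodic. If $|\hat v'(p)|\le C|\hat v'(2p)|$ for large $p$, as in the case {\rm(E)}, one can take $L_0(\g)=h_\g$.
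\end{enumerate}
Both $\g^{-1}|\hat v'(\pi/(\g h_\g))|$ and $h_\g e_\g$ stay between two positive constants as $\g\to0$.
\end{theorem}

We next describe the excited states. Let $\Sigma_L$ be the set of $L$-periodic step functions $\s:\R\to\{\pm1\}$ whose jumps $\dots<x_i<x_{i+1}<\dots$ satisfy $h_i:=x_{i+1}-x_i\ge4$. The intervals $(x_i,x_{i+1})$ are the \emph{cells} of $\s$, and $N$ denotes the (even) number of jumps per period. Let $d(x)\in[0,\infty]$ be the distance from $x$ to the set of jumps, and put
\[
\Omega_h(\s)=\sum_{i=1}^N\omega(h_i/h)\;,\qquad\omega(s)=\frac{(s-1)^2}{s+1}\;,
\]
with $\Omega_h(\s)=L/h$ if $N=0$. Normalize $\phi_\g$ to be positive on $(0,h_\g)$. Placing a front of $\phi_\g$ at each jump gives the profile $\Phi_\s(x)=\s(x)\phi_\g(\min\{d(x),h_\g/2\})$. We measure the distance from periodicity by
\[
\mc D_L[\phi]=\inf_{\s\in\Sigma_L}\big\{\|\phi-\Phi_\s\|^2+\Omega_{h_\g}(\s)\big\}\;.
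\]

\begin{theorem}\label{thm:2}
Assume {\rm(V)}. There are $c,C>0$ such that, for $\g$ small enough, $L\ge h_\g$ and every $L$-periodic profile $\phi$,
\begin{equation}\label{twosided}
c\big(\mc D_L[\phi]+\mc W[\phi]\big)\le\Ep_L[\phi]-Le_\g\le C\big(\mc D_L[\phi]+\mc W[\phi]\big)\;,
\end{equation}
where $\mc W\ge0$ is the explicit quadratic form in Eq.\eqref{split}, with $h=h_\g$. With open boundary conditions,
\begin{equation}\label{open}
\E_{[0,L]}[\phi]\ge Le_\g+c\,\mc D_L[\phi]-C\;,\qquad E_0(L)\le Le_\g+C\g^{-1}\;.
\end{equation}
In the case {\rm(E)} one has $|E_0(L)-Le_\g|\le C$, and $\mc W[\phi]$ may be replaced by $\langle g,V*g\rangle$, where $g=\phi+\phi(\cdot+h_\g)$.
\end{theorem}

\begin{remark}\rm
In the case (E), suppose $\E_{[0,L]}[\phi]\le E_0(L)+\Delta$ with $\Delta\ge1$. Then there is $\s$ with $\|\phi-\Phi_\s\|^2\le C\Delta$ whose cells with $|h_i-h_\g|\ge th_\g$ have total length at most $Ch_\g\Delta/t^2$, for $0<t\le1$. For $\Delta=L\g^{\frac23+\e_0}$ and $t=\g^{\e'}$ this is the bound $CL\g^{\e_0-2\e'}$ found in \cite[Corollary 2.1]{BEGM}. Now there is no restriction on $\e_0$, and $\phi$ itself is controlled, rather than its block averages. With periodic boundary conditions and $Le_\g$ in place of $E_0(L)$, the same holds down to $\Delta=0$.
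\end{remark}

The true order of the error in Eq.\eqref{old} is $\g^{2/3}$.

\begin{theorem}\label{thm:3}
In the case {\rm(E)}, as $\g\to0$,
\[
h_\g=h^*+O(1)\;,\qquad r(\g)=-\frac1{15F''(m)}\Big(\frac{36\,a\tau^2}{m^4}\Big)^{1/3}\g^{2/3}+O(\g^{4/3})\;.
\]
\end{theorem}

Finally, the monotonicity condition in (V) cannot simply be dropped.

\begin{proposition}\label{prop:ex}
There are an even Schwartz function $v$ with $\hat v>0$ and a sequence $\g_j\to0$ for which no simply periodic profile minimizes the energy per unit length among periodic profiles.
\end{proposition}

The proof of Theorems \ref{thm:1} and \ref{thm:2} has two steps. First we replace $V$ by a non negative kernel of range $h$, whose Fourier transform lies below $\widehat V$ and touches it at the odd multiples of $\pi/h$. This device is due to Reggiani \cite{R}, who obtained such a kernel in closed form for the Coulomb and Yukawa potentials. He combined it with the bound of translation differences by the perimeter (see also \cite{GR}) to solve the sharp interface problem. We construct the kernel for all $v$ in the class (V) by means of the interpolation formula of the Beurling--Selberg theory \cite{V,CLV}, in the spirit of \cite{CK}.

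The second step deals with the non local attraction. A contour argument, related to those in \cite{P,BEGM}, associates with $\phi$ a step function $\s$. We then expand the energy around a profile built from the fronts of an \emph{exact periodic critical point}, rather than from instantons. As a result all the errors are small multiples of $\Omega_h(\s)$, instead of small multiples of the volume, and they can be absorbed.

Section \ref{sec:3} introduces these objects and states the key estimate, Proposition \ref{prop:key}. The main results are deduced from it in Section \ref{sec:4}, and it is proved in Section \ref{sec:5}. Section \ref{sec:6} lists some open problems. The appendices contain the proofs of the auxiliary statements.

\section{The finite range reduction and the reference profiles}
\label{sec:3}

We assume (V) unless otherwise stated. Since $\hat v$ is positive and tends to zero, $\hat v'<0$ on $[p_0,\infty)$, and $p^{1+b}|\hat v'(p)|$ is non increasing there. For $M>1$ define
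\[
\Lambda(h)=\g^{-1}\big|\hat v'\big(\pi/(\g h)\big)\big|\;,\qquad\mc H_M=\big\{0<h\le\pi/(\g p_0)\colon M^{-1}\le\Lambda(h)\le M\big\}\;.
\]
For small $\g$ this is a compact interval, on which $\Lambda$ increases from $M^{-1}$ to $M$. As $\g\to0$ we have $\g h\to0$ and $h\ge c\g^{-b/(1+b)}\to\infty$, uniformly on $\mc H_M$. From now on $h\in\mc H_M$ and $\g$ is small, depending on $M$. The constants $c,C$ may depend on $J,\beta,v,M$ only, and $o(1)$ refers to $\g\to0$, uniformly on $\mc H_M$.

\subsection{The finite range kernel}
Let $P(k)=h\,\hat v(k/(\g h))$, so that $\widehat V(k)=h^{-1}P(hk)$ and $\Lambda(h)=|P'(\pi)|$. With $k_n=(2n+1)\pi$, define
\begin{equation}\label{K}
K(y)=2\sum_{n\ge0}\Big[(1-|y|)P(k_n)\cos(k_ny)-P'(k_n)\sin(k_n|y|)\Big]\quad\text{for }|y|\le1\;,
\end{equation}
and $K(y)=0$ for $|y|>1$. The following lemma is proved in Appendix \ref{app:A}.

\begin{lemma}\label{lem:K}
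The functions $K$ are equicontinuous, have uniformly bounded variation, and depend continuously on $h$. For constants $c_b,C_b>0$ depending only on $b$,
\begin{equation}\label{Kpos}
c_b\Lambda(h)\sin(\pi|y|)\le K(y)\le C_b\Lambda(h)\qquad(|y|\le1)\;.
\end{equation}
Moreover $\widehat K(k_n)=P(k_n)$ for all $n$, and
\begin{equation}\label{Kmin}
P(k)-\widehat K(k)\ge c\,(1+|k|)^{-3}\cos^2(k/2)\qquad(k\in\R)\;.
\end{equation}
In the case {\rm(E)}, $cP(k)\cos^2(k/2)\le P(k)-\widehat K(k)\le CP(k)\cos^2(k/2)$.
\end{lemma}

Set $V_h(x)=h^{-2}K(x/h)$, and let $\mc F$ be the functional \eqref{per} with $V_h$ in place of $V$. Then
\begin{equation}\label{split}
\Ep_L=\mc F+\mc W\;,\qquad\mc W[\phi]=\frac12\big\langle\phi,(V-V_h)*\phi\big\rangle\;,
\end{equation}
and $V*\phi=V_h*\phi$ whenever $\phi(x+h)=-\phi(x)$. Fix a smooth even probability density $\theta$ supported in $[-\frac14,\frac14]$, and let
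\[
\mc R[\phi]=h^{-1}\big\|\theta_h*\big(\phi+\phi(\cdot+h)\big)\big\|^2\;,\qquad\theta_h(x)=h^{-1}\theta(x/h)\;.
\]
By Eq.\eqref{Kmin} there is $c_0>0$ such that
\begin{equation}\label{WR}
\mc W\ge2c_0\mc R\;,
\end{equation}
and this inequality holds pointwise for the Fourier symbols.

\subsection{Periodic critical points}
For $\s\in\Sigma_L$ let $\rho_\s=\s d$ be the signed distance from the jumps. We write $\s_h(x)=\sign\sin(\pi x/h)$ and $\rho_h=\rho_{\s_h}$. The next lemma is proved in Appendix \ref{app:B}.

\begin{lemma}\label{lem:per}
There is an odd $C^1$ profile $\varphi_h$ with $\varphi_h(x+h)=-\varphi_h(x)$ such that
\begin{gather}
S'(\varphi_h)-J*\varphi_h+V_h*\varphi_h=0\;,\label{EL}\\
|\varphi_h-q(\rho_h)|\le Ch^{-1}\;,\qquad|\varphi_h'|\le C\big(\rme^{-c|\rho_h|}+h^{-2}\big)\;.\label{bounds}
\end{gather}
Both $\varphi_h$ and $J*\varphi_h$ are positive on $(0,h)$. The profile $\varphi_h$ does not depend on $M$, and it is continuous in $h$ with respect to locally uniform convergence.
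\end{lemma}

Let $f(h)=\frac12\Ep_{2h}[\varphi_h]$ be the energy per cell and $\bar m=\varphi_h(h/2)=m+O(h^{-1})$. Let $\tilde\varphi_h$ be equal to $\varphi_h$ on $[-h/2,h/2]$ and to $\pm\bar m$ for $\pm x\ge h/2$. The \emph{reference profile} associated with $\s$ is $\Phi_{\s,h}=\tilde\varphi_h(\rho_\s)$. Since $\varphi_h$ is even about $h/2$, we have $\Phi_{\s_h,h}=\varphi_h$.

\begin{proposition}\label{prop:key}
There is a continuous function $\Pi(h)$, not depending on $M$, with
\begin{equation}\label{Pi}
h\Pi(h)=\frac{m^2}2\int K+o(1)\;,\qquad f(h)-h\Pi(h)=\tau-m^2\int|y|K(y)\rmd y+o(1)\;,
\end{equation}
and there are $c,C,\ell_0>0$, such that the following holds for $\ell\ge\ell_0$, $\g\le\g_0(M,\ell)$, $L\ge4\ell$ and any $L$-periodic profile $\phi$.

There is $\s_\phi\in\Sigma_L$, determined by $\phi$, $L$ and $\ell$ alone, whose jumps are zeros of $J*\phi$, such that for all $h\in\mc H_M$
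\begin{equation}\label{key}
\mc F[\phi]+c_0\mc R[\phi]\ge Nf(h)+\Pi(h)(L-Nh)+c\,\Omega_h(\s_\phi)+\frac c\ell\|\phi-\Phi_{\s_\phi,h}\|^2\;.
\end{equation}
Conversely, for all $\s\in\Sigma_L$ and $h\in\mc H_M$,
\begin{equation}\label{keyup}
\mc F[\phi]\le Nf(h)+\Pi(h)(L-Nh)+C\,\Omega_h(\s)+C\|\phi-\Phi_{\s,h}\|^2\;.
\end{equation}
Here $N$ is the number of jumps per period of $\s_\phi$ and of $\s$, respectively.
\end{proposition}

By Eqs.\eqref{split} and \eqref{WR}, the left-hand side of Eq.\eqref{key} is at most $\Ep_L[\phi]-\frac12\mc W[\phi]$.

\section{Proof of the main results}
\label{sec:4}

\subsection{The optimal width}
By Eqs.\eqref{Kpos} and \eqref{Pi} we can fix $M_0$ so that, for small $\g$, the continuous function $f(h)-h\Pi(h)$ has opposite signs at the endpoints of $\mc H_{M_0}$. Let $h_\g$ be a zero, and set
\[
e_\g=\Pi(h_\g)=f(h_\g)/h_\g\;,\qquad\phi_\g=\varphi_{h_\g}\;.
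\]
The last assertion of Theorem \ref{thm:1} follows from the same two equations. For $h=h_\g$ the first two terms on the right-hand sides of Eqs.\eqref{key} and \eqref{keyup} add up to $Le_\g$. Taking $\ell=\ell_0$ we obtain Eq.\eqref{twosided}.

We also obtain item (II) of Theorem \ref{thm:1}, where we may replace $L$ by a large multiple of it. Indeed, equality forces $\Omega_{h_\g}(\s_\phi)=0$ and $\phi=\Phi_{\s_\phi,h_\g}$, so that $\phi$ is a translate of $\phi_\g$.

Next apply Eq.\eqref{key} to $\phi=\varphi_{h'}$ with $L=2h'$, $h'\in\mc H_M$. The jumps of $\s_\phi$ lie in $h'\mathbb Z$, by Lemma \ref{lem:per}. The case $N=0$ is impossible, because the last term would be of order $h/\ell$ while all the others are bounded. Thus $N=2$, and
\[
f(h')\ge f(h)+\Pi(h)(h'-h)+c\,\omega(h'/h)\qquad(h,h'\in\mc H_M)\;.
\]
In particular $f$ is strictly convex on $\mc H_M$. For $M\ge M_0$, the choice $h'=h_\g$ gives
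\begin{equation}\label{strain}
Nf(L/N)-Le_\g\le\big(\Pi(L/N)-\Pi(h_\g)\big)(L-Nh_\g)\qquad\text{if }L/N\in\mc H_M\;.
\end{equation}
For $L\ge h_\g$ choose an even $N_L\ge2$ with $|L-N_Lh_\g|\le h_\g$. Since $\Pi$ is continuous and $h_\g$ is interior to $\mc H_{M_0}$, at fixed $\g$ we get
\begin{equation}\label{trial}
\lim_{L\to\infty}\big(\Ep_L[\varphi_{L/N_L}]-Le_\g\big)=0\;.
\end{equation}
We also note that, by the convexity of $\omega$, for every $\s\in\Sigma_L$
\begin{equation}\label{jensen}
(L/h-N)^2\le(L/h+N)\,\Omega_h(\s)\;.
\end{equation}

\subsection{Proof of item (III) of Theorem \ref{thm:1}}
For large $L$, Eq.\eqref{trial} allows us to consider only profiles with $\Ep_L[\phi]\le Le_\g+C_1$, where $C_1=1$. For these, Eq.\eqref{key} gives $\Omega_{h_\g}(\s_\phi)\le C_2$, with $C_2$ independent of $\ell$. By Eq.\eqref{jensen}, $L/N\to h_\g$ as $L\to\infty$, uniformly over such profiles. So for $L\ge L_0(\g)$ we can use Eq.\eqref{key} again, with the same $\s_\phi$ and with $h=L/N$. It gives $\Ep_L[\phi]\ge Nf(L/N)$, with equality only for translates of $\varphi_{L/N}$. The function $N\mapsto Nf(L/N)$ is strictly convex, so it has one or two minimum points among the even $N$ with $L/N\in\mc H_{M_0}$. This proves the first claim.

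Suppose now that $|\hat v'(p)|\le C|\hat v'(2p)|$ for large $p$, and let $L\ge h_\g$. For each $T>1$ there is $M(T)$ such that $[h_\g/T,Th_\g]\subset\mc H_{M(T)}$ for small $\g$. Use Eq.\eqref{strain} with $N=N_L$ and $M=M(2)$, together with $|\Pi|\le C/h$. This shows that the first step above applies with constants $C_1,C_2$ independent of $\g$, $L$ and $\ell$.

If $N=0$, then $\|\phi\mp\bar m\|^2\le C\ell\ll L$, so the average of $\phi$ is at least $m/2$ in modulus. The energy is then at least $\hat v(0)m^2L/8>Le_\g+C_1$, which is excluded. Hence $N\ge2$, and Eq.\eqref{jensen} gives $L/N\in[h_\g/T,Th_\g]$ with $T$ depending only on $C_2$. We choose $\ell$ large enough for both $M_0$ and $M(T)$, and conclude as before on $\mc H_{M(T)}$. \qed

\subsection{Proof of item (I) of Theorem \ref{thm:1}}
Here $\g$ is fixed. Let $\psi=\phi_\g$ outside a bounded interval $I$, and extend $\psi$ periodically from $[-nh_\g,nh_\g]$. By item (II) its periodic energy minus that of $\phi_\g$ is non negative. As $n\to\infty$ this difference tends to $(\E_I+\mc C_I)[\psi]-(\E_I+\mc C_I)[\phi_\g]$, because the interaction of $\psi-\phi_\g$ with its periodic copies tends to zero. So $\phi_\g$ and its translates are infinite volume minimizers.

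Conversely, let $\phi$ be an infinite volume minimizer. We first find points $y_n^\pm\to\pm\infty$ such that
\begin{equation}\label{windows}
\phi(y_n^\pm+\cdot)\to\phi_\g\qquad\text{in }L^2_{\rm loc}(\R)\;.
\end{equation}
Let $I=[n,n+L]$ with $L\in2h_\g\mathbb N$. Compare $\phi$ with $\phi_\g$ on $I$, and use that $|\mc C_I|\le C/\g$ for all profiles. It follows that the periodic extension of $\phi|_I$ has energy at most $Le_\g+C/\g$. By Eq.\eqref{twosided} there is $\s\in\Sigma_L$ with $\|\phi-\Phi_\s\|^2_{L^2(I)}+\Omega_{h_\g}(\s)\le C/\g$. By Eq.\eqref{jensen} the number of its cells in $I$ diverges with $L$. So, for $L$ large, some $2n$ consecutive cells in $I$ contribute less than $1/n$ to this sum. Take for $y_n^+$ an upward jump nearest to the middle of these cells. The points $y_n^-$ are chosen in the same way, and Eq.\eqref{windows} follows.

Let $I_n=[y_n^-,y_n^+]$ and $L_n=|I_n|$. Let $\phi_n$ be the periodic extension of $\phi|_{I_n}$, and let $\psi_n$ be the profile in Eq.\eqref{trial} for $L=L_n$, translated by $y_n^-$. Let $\tilde\psi_n$ be equal to $\psi_n$ on $I_n$ and to $\phi$ outside. Seen from either endpoint of $I_n$, each of $\phi,\phi_n,\psi_n,\tilde\psi_n$ converges to $\phi_\g$ in $L^2_{\rm loc}$. Since $\int|x||V|<\infty$, dominated convergence shows that $\mc C_{I_n}$ has the same limit on all four. The minimality of $\phi$ against $\tilde\psi_n$, and Eqs.\eqref{per} and \eqref{trial}, now give, as $n\to\infty$,
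\[
\Ep_{L_n}[\phi_n]\le\Ep_{L_n}[\psi_n]+o(1)=L_ne_\g+o(1)\;.
\]
By Eq.\eqref{twosided} there are $\s_n$ with $\|\phi-\Phi_{\s_n}\|_{L^2(I_n)}\to0$, whose cell lengths tend uniformly to $h_\g$. Along a subsequence $\Phi_{\s_n}$ converges locally uniformly to a translate of $\phi_\g$, which must coincide with $\phi$. \qed

\subsection{Proof of Theorem \ref{thm:2}}
Eq.\eqref{twosided} has been proved. The claim about $\mc W$ in the case (E) is the last assertion of Lemma \ref{lem:K}, since $\langle g,V*g\rangle$ has symbol $4\cos^2(kh_\g/2)\widehat V(k)$.

Let $h=h_\g$. The functional $\mc F+c_0\mc R$ has the form \eqref{per}, with a kernel $V^\flat$ that is supported in $[-2h,2h]$, is bounded by $Ch^{-2}$, and satisfies $\widehat{V^\flat}\le\widehat V$. By Plancherel's theorem for $\phi\mathbf 1_{[0,L]}$, replacing $V$ by $V^\flat$ does not increase $\E_{[0,L]}[\phi]$. For the kernel $V^\flat$ the coupling $\mc C_{[0,L]}$ is bounded by $C$. Thus $\E_{[0,L]}\ge\mc F+c_0\mc R-C$, and Eq.\eqref{key} gives the first inequality in Eq.\eqref{open}. The second follows by testing with $\phi_\g$.

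In the case (E) we test instead with $\psi=\varphi_h(\cdot+h/2)$, where $h=L/N_L$. This profile is even about $0$ and about $L$. Let $H=(-\partial_x^2+\alpha^2\g^2)^{-1}$ on $\R$. Then $H\psi$ satisfies Neumann conditions at $0$ and $L$, so that
\[
\int_0^L\psi\,H(\psi\mathbf 1_{[0,L]})\le\sup_{z\in H^1(0,L)}\int_0^L\big(2\psi z-z'^2-\alpha^2\g^2z^2\big)=\int_0^L\psi\,H\psi\;.
\]
Convolution with $V$ is a positive superposition of such operators. Hence $\E_{[0,L]}[\psi]\le N_Lf(h)\le Le_\g+C$, by Eq.\eqref{strain}. \qed

\subsection{Proof of Theorem \ref{thm:3}}
In the case (E), $\Lambda(h)$ is comparable with $\g^2h^3$, so we can fix $M$ with $h^*,h_\g\in\mc H_M$. Let $h\in\mc H_M$, $Q=q(\rho_h)$, $d=|\rho_h|$ and $U=mV*\s_h$. On $[0,h]$,
\[
U(x)=2\lambda m\int\frac{\mu(\mathrm d\alpha)}\alpha\Big(1-\frac{\cosh(\alpha\g(x-h/2))}{\cosh(\alpha\g h/2)}\Big)=am\g^2x(h-x)+O(h^{-2})\;,
\]
and $|U|\le Ch^{-2}d$. Since $|Q-m\s_h|\le C\rme^{-cd}$ and $|V_h|\le Ch^{-2}$, the energy per cell of $Q$ is $he(h)+O(h^{-2})$. For the same reason the gradient of $\mc F$ at $Q$, namely $S'(Q)-J*Q+V_h*Q$, equals $U+O(h^{-2})$.

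Let $\eta=\varphi_h-Q=O(h^{-1})$. The gradient vanishes at $\varphi_h$. The trapezoidal rule on the segment from $Q$ to $\varphi_h$, whose error is $O(h\|\eta\|_\infty^3)$, therefore gives
\[
f(h)=he(h)+\frac12\int_0^hU\eta+O(h^{-2})\;.
\]
By Eq.\eqref{bounds}, $|\widehat J_0\varphi_h-J*\varphi_h|\le C(\rme^{-cd}+h^{-2})$. So Eq.\eqref{EL} reads $F''(m)\eta+U=O(\rme^{-cd}+h^{-2})$. Since $\int_0^hx^2(h-x)^2\rmd x=h^5/30$, we obtain
\[
\frac{f(h)}h=e(h)-\frac{a^2m^2(\g h)^4}{60F''(m)}+O(\g^2)\;.
\]
On $\mc H_M$ the function $e''$ is comparable with $\g^2$, and the second term has derivative $O(\g^2)$. As $h_\g$ minimizes $f(h)/h$, we get $c(h_\g-h^*)^2\le|h_\g-h^*|+1$. Thus $h_\g=h^*+O(1)$ and
\[
e_\g=e(h^*)-\frac{a^2m^2(\g h^*)^4}{60F''(m)}+O(\g^2)\;.
\]
By Eq.\eqref{open}, $e_\g$ is the limit in Eq.\eqref{old}. We conclude by Eq.\eqref{hstar}. \qed

\subsection{Proof of Proposition \ref{prop:ex}}
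Let $\chi:\R\to[0,1]$ be smooth and even, equal to $1$ on $[0,4]\setminus(0.9,1.1)$ and to $0$ on $\{1\}\cup[5,\infty)$. With $\delta_j=2^{-4^j}$, define
\[
\hat v(p)=\sum_{j\ge1}\delta_j\,\chi(10^{-j}p)\;,\qquad\g_j=10^{-j}\delta_j^2\;.
\]
Then $\hat v$ is a positive Schwartz function. Let $\g=\g_j$ and $\kappa=\delta_j^2$. We have $\widehat V\ge\sqrt\kappa$ on $[0,4\kappa]\setminus(0.9\kappa,1.1\kappa)$, while $\widehat V\le2\kappa^2$ on $\{\kappa\}\cup[5\kappa,\infty)$.

Let $\s_0(x+\pi)=-\s_0(x)$, with $\s_0=1$ on $(\pi/9,8\pi/9)$ and $\s_0=-1$ on the rest of $(0,\pi)$. It has only odd harmonics, and the third one vanishes since $2\cos(\pi/3)=1$. For $\s(x)=\s_0(\kappa x)$, the third harmonic of $q(\rho_\s)$ has amplitude $O(\kappa)$. So this profile has energy $3\tau\kappa/\pi+O(\kappa^2)$ per unit length.

Suppose that, for infinitely many $j$, a simply periodic $\phi$ of width $h$ has energy at most $3.5\,\tau\kappa/\pi$ per unit length. Since $F(t)\ge c(|t|-m)^2$, it is close to $m\s_h$ in mean square. Therefore $\widehat V(\pi/h)+\widehat V(3\pi/h)\le C\kappa$, which forces $\pi/h>4\kappa$. Hence the energy per cell is at most $7\tau/8$.

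On the other hand $h\to\infty$, by Lemma \ref{lem:poin} below and because $\phi$ has zero average. So there is $y\in(1,h-1)$ with $\int_{y-1}^{y+1}(\phi-m)^2\le C/h$. Extending $\phi$ by $\mp m$ outside $[y-h,y]$ gives $\E^0_{[y-h,y]}[\phi]\ge\tau-C/h$, a contradiction. \qed

\section{Proof of Proposition \ref{prop:key}}
\label{sec:5}

Let $\phi,\Phi$ be profiles with $\|\Phi\|_\infty<1$, and $\eta=\phi-\Phi$. The remainder in the first order expansion of $\E^0_I$ at $\Phi$ is
\[
B_I[\phi|\Phi]=\int_I\big[F(\phi)-F(\Phi)-F'(\Phi)\eta\big]+\frac14\int_I\!\int_IJ(x-y)[\eta(x)-\eta(y)]^2\rmd x\rmd y\;.
\]
For $L$-periodic profiles, $B[\phi|\Phi]$ denotes the same expression with $x\in[0,L]$ and $y\in\R$. Then
\begin{equation}\label{taylor}
\mc F[\phi]=\mc F[\Phi]+\langle Y,\eta\rangle+B[\phi|\Phi]+\frac12\langle\eta,V_h*\eta\rangle\;,\qquad Y=S'(\Phi)-J*\Phi+V_h*\Phi\;.
\end{equation}
The terms on the right are controlled by two propositions. The first does not involve $\g$ and is proved in Appendix \ref{app:C}.

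\begin{proposition}\label{prop:cg}
There are $c,\ell_1>0$, depending only on $J$ and $\beta$, with the following property. If $\ell\ge\ell_1$, $L\ge4\ell$ and $\phi$ is an $L$-periodic profile, there is $\s=\s_\phi\in\Sigma_L$, whose jumps $x_i$ are zeros of $J*\phi$ at mutual distance at least $\ell$, such that
\[
B[\phi|\Phi]\ge\frac c\ell\,\|\phi-\Phi\|^2
\]
for every $L$-periodic $\Phi$ with $\|\Phi-q(\rho_\s)\|_\infty\le\ell^{-2}$ and $J*\Phi(x_i)=0$ for all $i$.
\end{proposition}

\begin{proposition}\label{prop:ref}
There are a continuous function $\Pi$ satisfying Eq.\eqref{Pi} and a quantity $\mc S(\s)\ge0$ with the following property. Let the jumps of $\s\in\Sigma_L$ be at mutual distance at least $\ell\ge4$. Put $\Phi=\Phi_{\s,h}$ and $\Omega=\Omega_h(\s)$. Then, with $\e=\rme^{-c\ell}+h^{-1}+o(1)$,
\begin{gather}
\mc S(\s)\le C\Omega\;,\qquad\Omega\le C\big(\mc S(\s)+\mc R[\s]\big)\;,\label{r1}\\
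\big|\mc F[\Phi]-Nf(h)-\Pi(h)(L-Nh)-m^2\mc S(\s)\big|\le C\e\,\Omega\;,\label{r2}\\
\|Y\|^2+\mc R[\Phi-m\s]\le C\e\,\Omega\;.\label{r3}
\end{gather}
\end{proposition}

Let us first deduce Proposition \ref{prop:key}. Take $\s=\s_\phi$. For small $\g$ the profile $\Phi=\Phi_{\s,h}$ is admissible in Proposition \ref{prop:cg}, by Eq.\eqref{bounds} and because it is odd about $x_i$ on $[x_i-1,x_i+1]$. With the constant $c$ of that proposition,
\[
|\langle Y,\eta\rangle|\le\frac c{2\ell}\|\eta\|^2+C\ell\e\,\Omega\;,\qquad|\langle\eta,V_h*\eta\rangle|+\mc R[\eta]\le\frac Ch\|\eta\|^2\;.
\]
Also $\mc R[\phi]\ge\frac13m^2\mc R[\s]-\mc R[\Phi-m\s]-\mc R[\eta]$. Inserting these bounds and Eqs.\eqref{r1}--\eqref{r3} in Eq.\eqref{taylor}, we find
\[
\mc F[\phi]+c_0\mc R[\phi]-Nf(h)-\Pi(h)(L-Nh)\ge(c'-C\ell\e)\,\Omega+\Big(\frac c{2\ell}-\frac Ch\Big)\|\eta\|^2\;.
\]
Taking first $\ell$ large and then $\g$ small gives Eq.\eqref{key}. Eq.\eqref{keyup} follows from Eq.\eqref{taylor}, Proposition \ref{prop:ref} with $\ell=4$, and the bound $B[\phi|\Phi]\le C\|\eta\|^2$. The latter holds because $F$ is bounded and $\Phi$ stays away from $\pm1$.

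It remains to prove Proposition \ref{prop:ref}. We assume $N\ge2$ until the end of the section. We write $\varphi=\varphi_h$ and $s_i=h_i/h$, and call a cell \emph{short} if $s_i<3/4$. There are at most $C\Omega$ short cells per period.

\subsection{Sharp interfaces: proof of Eq.\eqref{r1}}
For a bounded even kernel $W$ of compact support, let $G_W(r)=\int_0^\infty(t-r)_+W(t)\rmd t$. The second derivative of $G_W(|x|)$ is $W-(\int W)\delta_0$. Two integrations by parts give
\begin{equation}\label{pair}
\begin{split}
\frac12\langle\s,W*\s\rangle&=\frac L2\int W-2NG_W(0)+\sum_{i=1}^NZ_i[W]\;,\\
Z_i[W]&=4\sum_{j\ge1}(-1)^{j-1}G_W(x_{i+j}-x_i)\;.
\end{split}
\end{equation}
We define $\mc S(\s)=\sum_{i=1}^NZ_i[V_h]$. If $n(x,t)$ is the number of jumps in $(x,x+t]$, then $\sum_{i=1}^N(t-(x_{i+j}-x_i))_+=\int_0^L(n(x,t)-j)_+\rmd x$. Moreover $\sum_{j\ge1}(-1)^{j-1}(n-j)_+=\lfloor n/2\rfloor$, which lies between $\frac12(n-1)_+$ and $(n-1)_+$. Since $V_h\ge0$,
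\[
2\sum_{i=1}^NG_{V_h}(h_i)\le\mc S(\s)\le4\sum_{i=1}^NG_{V_h}(h_i)\;.
\]
By Eq.\eqref{Kpos}, $\mc S(\s)\le C\sum_i(1-s_i)_+^2\le C\Omega$, and the number of short cells is at most $C\mc S(\s)$.

To bound $\Omega$, rescale lengths so that $h=1$, and let $g=\s+\s(\cdot+1)$. Then $\mc R[\s]=\int(\theta*g)^2$. There are three kinds of cells.

If $s_i>3$, then $|\theta*g|=2$ on a part of the cell of length at least $s_i/2$, while $\omega(s_i)\le s_i$. These cells contribute at most $C\mc R[\s]$ to $\Omega$.

If $s_i\le3$ and the cell or one of its neighbors is short, we use $\omega(s_i)\le1$. These cells contribute at most $C\mc S(\s)$.

For any other cell, let $I$ be the interval with endpoints $x_i$ and $x_{i+1}-1$. Within distance $1/2$ from $I$ we have $\pm g(x)=\sign(x-x_i)-\sign(x+1-x_{i+1})$. So the integral of $\theta*g$ over the $1/4$-neighborhood of $I$ is $\pm2(s_i-1)$. This neighborhood has length at most $3$ and lies in $[x_{i-1},x_{i+1}]$. By the Cauchy--Schwarz inequality these cells contribute at most $C\mc R[\s]$. This proves Eq.\eqref{r1}.

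\subsection{The energy of the reference profile: proof of Eq.\eqref{r2}}
We shall use twice the estimate
\begin{equation}\label{overlap}
\int_0^{h/2}|\varphi'(t)|\,(2t-h_i)_+\rmd t\le C(1-s_i)_+^2\le C\omega(s_i)\;.
\end{equation}
It follows from Eq.\eqref{bounds}: use $|\varphi'|\le Ch^{-2}$ on $[h/4,h/2]$ if $s_i\ge1/2$, and $\int_0^{h/2}t|\varphi'|\le C$ otherwise.

\subsubsection{The local term}
We have
\[
\int_0^LF(\Phi)=LF(\bar m)+N\int_\R\big[F(\tilde\varphi)-F(\bar m)\big]-2\sum_{i=1}^N\int_{h_i/2}^\infty\big[F(\tilde\varphi)-F(\bar m)\big]\;.
\]
For $\ell/2\le t\le h/2$ one has $|F'(\varphi(t))|\le C\e$, hence $|F(\varphi(t))-F(\bar m)|\le C\e\int_t^{h/2}|\varphi'|$. By Eq.\eqref{overlap} the last sum is $O(\e\Omega)$.

\subsubsection{Replacing $\Phi$ by a convolution}
Let $\nu=\frac12\tilde\varphi'$. This is an even function, supported in $[-h/2,h/2]$, with $\int\nu=\bar m$ and $\int(1+|t|)|\nu|\le C$. Put $\xi=\nu*\s-\Phi$, so that
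\[
\xi(x)=\int_0^{h/2}\varphi'(t)\Big[\frac{\s(x+t)+\s(x-t)}2-\s(x)\mathbf 1_{t<d(x)}\Big]\rmd t\;.
\]
The bracket vanishes unless $[x-t,x+t]$ contains at least two jumps. This requires $t\ge\ell/2$, and it happens for a set of $x$ of measure at most $\sum_i(2t-h_i)_+$ per period. Thus
\begin{equation}\label{xi}
\|\xi\|_\infty\le C\e\;,\qquad\|\xi\|_1\le C\Omega\;.
\end{equation}
Let $\mc Q[\psi]=\mc F[\psi]-\int_0^LF(\psi)$ be the quadratic part of $\mc F$. Since $|\widehat J_0\Phi-J*\Phi+V_h*\Phi|\le C(\rme^{-cd}+h^{-1})$,
\[
\big|\mc Q[\nu*\s]-\mc Q[\Phi]\big|\le C\e\|\xi\|_1+C\int_{\{d<h/4\}}|\xi|\,\rme^{-cd}\le C\e\,\Omega\;.
\]
In the last step we used that, where $d<h/4$, the function $\xi$ vanishes unless the nearest jump is an endpoint of a short cell.

\subsubsection{The pair interaction}
We can write $\mc Q[\nu*\s]=\frac12\langle\s,(m^2V_h+W_1+W_2)*\s\rangle$, where
\[
W_1=\nu*\nu*V_h-m^2V_h\;,\qquad W_2=\widehat J_0\,\nu*\nu-J*\nu*\nu\;.
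\]
Both kernels are supported in $[-2h,2h]$. We apply Eq.\eqref{pair}.

By the equicontinuity of $K$, $\|W_1\|_\infty=o(1)h^{-2}$. The alternating sum $\sum_{j\ge1}(-1)^{j-1}(t-(x_{i+j}-x_i))_+$ lies in $[0,t]$, so $|Z_i[W_1]|=o(1)$.

By Eq.\eqref{bounds}, $|\nu*\nu(t)|\le C(\rme^{-c|t|}+h^{-2})$ for all $t$, and $|\nu*\nu(t)|\le Ch^{-3}$ for $|t|\ge2h/3$. Since $G_{W_2}(|\cdot|)=-\nu*\nu*G_J(|\cdot|)$, we get $|G_{W_2}(r)|\le C(\rme^{-cr}+h^{-2})\mathbf 1_{r\le2h}$. As $x_{i+j}-x_i\ge j\ell$, it follows that $|Z_i[W_2]|\le C\e$.

Let $G=G_{W_1+W_2}$ and $Z_i=Z_i[W_1+W_2]$. We have shown that $|Z_i|\le C\e$, that $G=0$ on $[2h,\infty)$, and that $|G''|=o(1)h^{-2}$ on $[3h/4,\infty)$. In particular $|G(h)|+h|G'(h)|=o(1)$. We claim that
\[
\big|Z_i-4G(h)-4G'(h)(h_i-h)\big|\le C\e\big[\omega(s_i)+\omega(s_{i+1})+\omega(s_{i+2})\big]\;.
\]
The left-hand side is always at most $C\e(1+s_i)$. This suffices if $s_i>3$ or if one of the three cells is short. Otherwise $Z_i=4G(h_i)-4G(h_i+h_{i+1})$, and the claim follows from Taylor's formula at $h$ and at $2h$.

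Collecting the terms,
\[
\mc F[\Phi]=AN+\Pi(h)L+m^2\mc S(\s)+O(\e\Omega)\;,
\]
where $A$ does not depend on $\s$ or $L$, and
\begin{equation}\label{Pidef}
\Pi(h)=F(\bar m)+\frac{\bar m^2}2\int V_h+4G'(h)\;,\qquad G'(h)=-\int_h^\infty(W_1+W_2)\;.
\end{equation}
For $\s=\s_h$ we have $\Omega=\mc S=0$. Hence $A=f(h)-h\Pi(h)$ exactly, which proves Eq.\eqref{r2}.

By Lemma \ref{lem:per}, $\nu$ is bounded and weakly continuous in $h$, and so is $\nu*\nu$. Thus $\Pi$ is continuous, and so is $f$. The first relation in Eq.\eqref{Pi} follows from Eq.\eqref{Pidef}. For the second, Eq.\eqref{bounds} shows that the short range energy per cell of $\varphi$ is $\tau+O(h^{-1})$, and that $\|\varphi-m\s_h\|_{L^1(0,h)}\le C$. Applying Eq.\eqref{pair} to $\s_h$ and $V_h$ then gives
\[
f(h)=\tau+\frac{m^2}2\int K-m^2\int|y|K(y)\rmd y+O(h^{-1})\;.
\]

\subsection{The residual: proof of Eq.\eqref{r3}}
Let $X_i$ be the interval of points whose nearest jump is $x_i$, and let $\delta_i=\max_{|j-i|\le4}|s_j-1|$. Since $|X_i|\le h(1+\delta_i)$,
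\begin{equation}\label{sum}
\sum_{i=1}^N\big(1+|X_i|/h\big)\min\{\delta_i,1\}^2\le C\Omega\;.
\end{equation}
Fix $i$. We may assume that $x_i=0$ and that this jump is upward.

Suppose $\delta_i>1/10$. We have $|\Phi-q|\le C/h$ on $X_i$, and $|\Phi-q|\le C\e$ within distance $1$ from $X_i$. Recall that $S'(q)=J*q$ and $\|V_h\|_1\le C/h$. Hence $|Y|\le C/h$ on $X_i$, except within distance $1$ from its endpoints, where $|Y|\le C\e$. So $\int_{X_i}Y^2\le C\e(1+|X_i|/h)$.

Suppose $\delta_i\le1/10$. Then $X_i\subset[-0.55h,0.55h]$, and $|\rho_\s-\rho_h|\le4h\delta_i$ on $[-3h,3h]$. The functions $\sign$ and $\tilde\varphi$ have uniformly bounded variation, so
\begin{equation}\label{L1}
\int_{-3h}^{3h}\big(|\s-\s_h|+|\Phi-\varphi|\big)\le Ch\delta_i\;.
\end{equation}
At each point of $[-2h/3,2h/3]$, either $\rho_\s=\rho_h$, or the two have the same sign and modulus at least $h/5$. By Eq.\eqref{bounds}, $|\Phi-\varphi|\le C\delta_i/h$ on this interval. Subtract Eq.\eqref{EL} from the definition of $Y$, and use Eq.\eqref{L1} for the term containing $V_h$. This gives $|Y|\le C\delta_i/h$ on $X_i$.

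The two cases and Eq.\eqref{sum} yield $\|Y\|^2\le C\e\Omega$.

Next, $\mc R[\xi]\le4h^{-1}\|\xi\|^2\le C\e\Omega$ by Eq.\eqref{xi}. The kernel $\nu*\theta_h-m\theta_h$ is supported in $[-h,h]$ and bounded by $Ch^{-2}$. Its convolution with $\s+\s(\cdot+h)$ is therefore at most $Ch^{-1}\min\{\delta_i,1\}$ in modulus on $X_i$; here we use Eq.\eqref{L1} when $\delta_i\le1/10$. So $\mc R[\nu*\s-m\s]\le Ch^{-2}\Omega$, and Eq.\eqref{r3} follows.

Finally, let $N=0$. Then $\mc S=0$, $\mc R[\s]=4L/h=4\Omega$ and $\Phi=\pm\bar m$. Hence $|Y|+|\Phi-m\s|\le C/h$ and $\mc F[\Phi]=L(\Pi(h)-4G'(h))$. So Eqs.\eqref{r1}--\eqref{r3} hold in this case too. \qed

\section{Conclusions}
\label{sec:6}

When the two ranges are well separated, the one dimensional froth is exactly periodic and unique up to translations, and Eq.\eqref{twosided} gives the cost of any departure from it up to constant factors. Neither the locality of the attraction nor the reflection positivity of the repulsion is needed. The attraction enters through the uniqueness and non degeneracy of the instanton, and the repulsion through Lemma \ref{lem:K}.

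Some problems remain open. Our threshold for $\g$ comes from compactness arguments and is not explicit. We have used that $J$ has compact support. We have also used spin flip symmetry, so the case of non zero magnetization, solved in \cite{GLL3} for sharp interfaces, is not covered. Finally, in view of \cite{R}, it is natural to ask whether the isotropic version of Eq.\eqref{model} has exactly lamellar minimizers in two and three dimensions.

\appendix

\section{Proof of Lemma \ref{lem:K}}
\label{app:A}

Since $\g h\to0$, for small $\g$ the function $P$ is decreasing on $[1,\infty)$, $k^{1+b}|P'(k)|$ is non increasing there, and $P\ge P(1)$ on $[0,1]$. Writing $\Lambda=\Lambda(h)$, we get
\begin{equation}\label{A1}
P(k)=\int_k^\infty|P'|\le\frac{k|P'(k)|}b\quad(k\ge1)\;,\qquad k_n|P'(k_n)|\le\frac{\pi\Lambda}{(2n+1)^b}\;.
\end{equation}
So the series \eqref{K} has a summable majorant, and its terms vanish at $|y|=1$. This gives the upper bound in Eq.\eqref{Kpos}, the equicontinuity, and the continuity in $h$.

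For $0<y<1$ we have $\sum_{n<j}\sin(k_ny)=\sin^2(j\pi y)/\sin(\pi y)\ge0$. By summation by parts, for any summable non increasing sequence $w_n\ge0$,
\begin{equation}\label{abel}
\sum_{n\ge0}w_n\sin(k_ny)\ge(w_0-w_1)\sin(\pi y)\;.
\end{equation}
By Eq.\eqref{A1}, $kP(k)$ decreases on $[1,\infty)$. Applying Eq.\eqref{abel} to the derivatives of the partial sums, we see that $u(y)=\sum_nP(k_n)\cos(k_ny)$ is non increasing on $[0,1]$. The sine series in Eq.\eqref{K} is uniformly Lipschitz by Eq.\eqref{A1}. Hence $K$ has uniformly bounded variation.

Using $yu(y)\le\int_0^yu$, we find
\[
K(1-y)=2\sum_n|P'(k_n)|\sin(k_ny)-2yu(y)\ge2\sum_nw_n\sin(k_ny)\;,
\]
where $w_n=|P'(k_n)|-P(k_n)/k_n$. The function
\[
k|P'(k)|-P(k)=\int_k^\infty\big(k^2|P'(k)|-t^2|P'(t)|\big)\,t^{-2}\rmd t
\]
is non negative and non increasing for $k\ge1$. So $w_n$ is non negative and non increasing, with $w_1\le w_0/3$. Also $w_0\ge(1-1/b)\Lambda$ by Eq.\eqref{A1}. Now Eq.\eqref{abel} gives the lower bound in Eq.\eqref{Kpos}.

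Integrating Eq.\eqref{K} term by term,
\[
\widehat K(k)=8\cos^2\frac k2\,\sum_{n\ge0}\Big[P(k_n)\frac{k^2+k_n^2}{(k^2-k_n^2)^2}-\frac{k_n|P'(k_n)|}{k^2-k_n^2}\Big]\;.
\]
Letting $k\to k_n$ gives $\widehat K(k_n)=P(k_n)$. The partial fraction expansion of $\cos^{-2}(k/2)$ reads $8\cos^2(k/2)\sum_n(k^2+k_n^2)(k^2-k_n^2)^{-2}=1$. Therefore $P-\widehat K=8\cos^2(k/2)\sum_nT_n$, where
\[
T_n(k)=\frac{k^2+k_n^2}{(k^2-k_n^2)^2}\,D_n(k)\;,\qquad D_n(k)=P(k)-P(k_n)+k_n|P'(k_n)|\frac{k^2-k_n^2}{k^2+k_n^2}\;.
\]
Let $k\ge1$ and $z=k_n/k$. The monotonicity of $t^2|P'(t)|$ gives $P(k)-P(k_n)\ge k_n|P'(k_n)|(z-1)$. Hence
\[
D_n(k)\ge k_n|P'(k_n)|\,\frac{z(z-1)^2}{1+z^2}\;,\qquad T_n(k)\ge\frac{k_n^2|P'(k_n)|}{k(k+k_n)^2}\;.
\]
For $0\le k\le1$, the same bound on $P(1)-P(k_n)$ gives
\begin{equation}\label{A3}
D_n(k)\ge P(k)-P(1)+k_n|P'(k_n)|(k_n-2)\;.
\end{equation}
So all the $T_n$ are positive, and $T_0\ge c(1+|k|)^{-3}$. This proves Eq.\eqref{Kmin}.

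In the case (E), $P(k)$ is comparable with $(k^2+\g^2h^2)^{-1}$, and $|P^{(j)}(k)|\le Ck^{-2-j}$ for $j\le2$ and $k\ge1$. On $[k_n/2,2k_n]$ the function $D_n$ vanishes to second order at $k_n$, and $|D_n''|\le Ck_n^{-4}$. For the other $k\ge0$ we have $T_n\le C(P(k)+k_n^{-2})/(k^2+k_n^2)$. In both cases $T_n\le CP(k)k_n^{-2}$, which gives the upper bound.

For the lower bound we check that $T_0\ge cP$. On $[0,1]$ this follows from Eq.\eqref{A3}, and on bounded subsets of $[1,\infty)$ it has been proved above. For large $k$, Eq.\eqref{A1} gives $D_0\ge\pi\Lambda\big(\frac{k^2-\pi^2}{k^2+\pi^2}-\frac1b\big)\ge c$. \qed

\section{Proof of Lemma \ref{lem:per}}
\label{app:B}

We need the spectral gap of $\mc A=S''(q)-J*$ on $L^2(\R)$, see \cite{DOPT1,P}, in the form
\begin{equation}\label{gap}
\int_\R\eta\,\mc A\eta\ge c\|\eta\|_{L^2(\R)}^2-C|J*\eta(0)|^2\;.
\end{equation}
We recall the argument. The function $q'=\beta(1-q^2)J*q'$ is positive, decays exponentially and satisfies $\mc Aq'=0$. Thus
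\[
\int\eta\,\mc A\eta=\frac12\iint J(x-y)q'(x)q'(y)\Big[\frac{\eta(x)}{q'(x)}-\frac{\eta(y)}{q'(y)}\Big]^2\rmd x\rmd y\;,
\]
so $\mc A\ge0$, with kernel $\R q'$. If $w=S''(q)^{-1/2}$, then $w\mc Aw$ is a compact perturbation of the strictly positive operator $1-\beta(1-m^2)J*$. Hence the form controls the squared distance from $\R q'$. Eq.\eqref{gap} follows because $J*q'(0)>0$.

Let $\mc X_h$ be the space of continuous odd functions with $\eta(x+h)=-\eta(x)$, with the supremum norm. Let $Q=q(\rho_h)$ and $\mc L_h\eta=\eta-\beta(1-Q^2)J*\eta$. We claim that $\|\mc L_h^{-1}\|\le C$ on $\mc X_h$ for large $h$.

Since $\mc L_h$ is a compact perturbation of the identity, if the claim fails there are $h_n\to\infty$ and $\eta_n$ with $\|\eta_n\|_\infty=1$ and $\|\mc L_{h_n}\eta_n\|_\infty\to0$. As $\beta\widehat J_0(1-m^2)<1$, the maximum points of $|\eta_n|$ in $[0,h_n/2]$ stay bounded. The functions $J*\eta_n$ are equicontinuous. So a subsequence of $\eta_n$ converges locally uniformly to a bounded odd $\eta\ne0$ with $\eta=\beta(1-q^2)J*\eta$. Iterating this equation for large $|x|$ shows that $\eta$ decays exponentially. This contradicts Eq.\eqref{gap}, since $\mc A\eta=0$ and $J*\eta(0)=0$.

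Consider the map $\mc N(\phi)=\phi-\tanh(\beta(J-V_h)*\phi)$ on $\mc X_h$. Its second derivative is uniformly bounded, and $\|\mc N(Q)\|_\infty+\|D\mc N(Q)-\mc L_h\|\le C/h$. By the contraction principle $\mc N$ has a unique zero $\varphi_h$ in a ball of fixed small radius around $Q$, and $\|\varphi_h-Q\|_\infty\le C/h$. This gives Eq.\eqref{EL}.

Since $V_h$ has total variation at most $Ch^{-2}$, the function $u=V_h*\varphi_h$ is $C^1$ with $|u'|\le Ch^{-2}$. So $\varphi_h$ is $C^1$, $|\varphi_h'|\le C$, and
\[
\varphi_h'=\beta(1-\varphi_h^2)(J*\varphi_h'-u')\;.
\]
Let $z(t)=\sup\{|\varphi_h'(x)|\colon|\rho_h(x)|\ge t\}$. For $C\le t\le h/2$ we get $z(t)\le(1-c)z(t-1)+Ch^{-2}$. Iteration gives the second bound in Eq.\eqref{bounds}.

On $[0,1]$ the derivatives of $\varphi_h$ and $J*\varphi_h$ converge uniformly to $q'>0$ and $J*q'>0$, while $\varphi_h\ge q(1)-C/h$ on $[1,h-1]$. This proves the positivity claims. Continuity in $h$ follows from the uniqueness and the Arzel\`a--Ascoli theorem. \qed

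\section{Proof of Proposition \ref{prop:cg}}
\label{app:C}

In this appendix the constants depend only on $J$ and $\beta$. We start with three lemmas on the short range energy.

\begin{lemma}\label{lem:poin}
There is $\kappa_0>0$ such that, if $1\le|I|\le\infty$ and $\E^0_I[\phi]\le\kappa_0$, then $\min_\pm\|\phi\mp m\|^2_{L^2(I)}\le C\E^0_I[\phi]$.
\end{lemma}

\begin{proof}
On an interval of length $1/2$ the double integral controls the variance of $\phi$, because $J(1/2)>0$. Together with $F(t)\ge c(|t|-m)^2$, this gives the claim on such an interval. Cover $I$, with bounded multiplicity, by subintervals of length $1/2$, consecutive ones overlapping in length at least $1/4$. If $\kappa_0$ is small, the signs of consecutive subintervals agree, and we can sum.
\end{proof}

\begin{lemma}\label{lem:stab}
For each $\zeta>0$ there is $\delta>0$ with the following property. If $\phi=\pm m$ near $\pm\infty$, $J*\phi(0)=0$ and $\E^0_\R[\phi]\le\tau+\delta$, then $\|\phi-q\|_{L^2(\R)}\le\zeta$.
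\end{lemma}

\begin{proof}
Let $\phi_n$ be such profiles, with energies tending to $\tau$. Put $\psi_n=\tanh(\beta J*\phi_n)$ and $\xi=(\psi_n-\phi_n)\mathbf 1_{[-R,R]}$. The function $s\mapsto S(s)-s\,J*\phi_n(x)$ has second derivative at least $1/\beta$, and is minimal at $\psi_n(x)$. So for $0<t<1$
\[
\tau\le\E^0_\R[\phi_n+t\xi]\le\E^0_\R[\phi_n]-\Big(\frac t{2\beta}-\frac{t^2\widehat J_0}2\Big)\|\xi\|^2_{L^2(\R)}\;.
\]
Fixing a small $t$ and letting $R\to\infty$, we get $\psi_n-\phi_n\to0$ in $L^2(\R)$. The $\psi_n$ are uniformly Lipschitz. So, along a subsequence, $\phi_n$ converges in $L^2_{\rm loc}$ to a Lipschitz $\phi$ with $\phi(0)=0$. The energies on bounded intervals converge. Hence $0<\E^0_\R[\phi]\le\tau$, and $\phi$ has limits in $\{\pm m\}$ at both ends of the line.

Suppose $\phi(+\infty)=-m$. Replacing $\phi_n$ by $-m$ on $(-\infty,R)$ shows that
\[
\E^0_{(R,\infty)}[\phi_n]\ge\tau-C\|\phi_n+m\|^2_{L^2(R,R+1)}\;.
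\]
Add $\E^0_{(-R,R)}[\phi_n]$ to both sides, and let first $n$ and then $R$ diverge. We get $\tau\ge\tau+\E^0_\R[\phi]$, which is false. So $\phi(+\infty)=m$, and similarly $\phi(-\infty)=-m$. Therefore $\phi=q$.

It follows that the energy of $\phi_n$ on the half-lines $\{\pm x>R\}$ is arbitrarily small, for $R$ and then $n$ large. Lemma \ref{lem:poin} on these half-lines gives $\phi_n\to q$ in $L^2(\R)$.
\end{proof}

\begin{lemma}\label{lem:loc}
There are $\zeta,c,R_0>0$ with the following property. If $\eta=\phi-\Phi$ and $\|\eta\|_{L^2(I)}\le\zeta$, then $B_I[\phi|\Phi]\ge c\|\eta\|^2_{L^2(I)}$ in each of these cases:
\begin{enumerate}
\item[(a)] $|I|\ge1$ and $\min_\pm\|\Phi\mp m\|_{L^\infty(I)}\le2\zeta$;
\item[(b)] $I\supset[-3R_0,3R_0]$, $\|\Phi-q\|_{L^\infty(I)}\le\zeta$ and $J*\eta(0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $t_0$ with $F''\ge c$ on $[m-2t_0,m+2t_0]$, and take $\zeta\ll t_0$. Where $|\eta|\le t_0$, the integrand of the first term of $B_I$ is at least $c\eta^2$. Where $|\eta(x)|>t_0$ it is at least $-C\zeta$, while
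\[
\int_IJ(x-y)[\eta(x)-\eta(y)]^2\rmd y\ge c\,\eta(x)^2-C\zeta^2\;.
\]
The claim follows for small $\zeta$.

(b) First let $I=\R$. Then $B_\R=\int[S(\phi)-S(\Phi)-S'(\Phi)\eta]-\frac12\int\eta\,J*\eta$. Put $t=\sqrt\zeta$, $\eta_2=\eta\mathbf 1_{|\eta|>t}$ and $\eta_1=\eta-\eta_2$. Then $\|\eta_2\|_1\le t\|\eta\|_2$. Since $S''\ge1/\beta$, Taylor's formula gives
\[
B_\R\ge\frac12\int\eta_1\mc A\eta_1+\frac1{2\beta}\|\eta_2\|_2^2-Ct\|\eta\|_2^2\;.
\]
Also $|J*\eta_1(0)|=|J*\eta_2(0)|\le Ct\|\eta\|_2$. For small $\zeta$ the claim follows from Eq.\eqref{gap}.

For general $I$, choose $R\in[R_0,2R_0]$ with $\int_{R-1\le|x|\le R}\eta^2\le CR_0^{-1}\|\eta\|^2_{L^2(I)}$. Apply the case of the line to $\eta\mathbf 1_{[-R,R]}$, extending $\Phi$ by $q$. This gives
\[
B_{[-R,R]}\ge c\|\eta\|^2_{L^2(-R,R)}-CR_0^{-1}\|\eta\|^2_{L^2(I)}\;.
\]
For large $R_0$, item (a) applies on the two remaining parts of $I$. Since $B_I$ is superadditive in $I$, the claim follows.
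\end{proof}

We can now prove Proposition \ref{prop:cg}. Fix $\zeta$ as in Lemma \ref{lem:loc}, and let $\delta$ correspond to $\zeta/2$ in Lemma \ref{lem:stab}. Then fix $\kappa$ small compared with $\kappa_0$, $\delta$ and $\zeta^2$. Finally let $\ell$ be large.

\subsection{Construction of $\s_\phi$}
Divide a period into equal blocks of length between $\ell$ and $2\ell$. Call a block \emph{quiet} if $\E^0_{I^*}[\phi]\le\kappa$, where $I^*$ is its neighborhood of radius $1$. By Lemma \ref{lem:poin} a quiet block has a sign, for which $\|\phi\mp m\|^2_{L^2(I^*)}\le C\kappa$. For small $\kappa$, the function $J*\phi$ has this sign on the block, and adjacent quiet blocks have the same sign.

A \emph{contour} $\Gamma$ is a maximal run of $n\ge1$ blocks that are not quiet, together with the adjacent half of the quiet block on each side. Then
\begin{equation}\label{peierls}
|\Gamma|\le4n\ell\;,\qquad\E^0_\Gamma[\phi]\ge n\kappa/2\;.
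\end{equation}
If the two quiet blocks have opposite signs, we select a zero of $J*\phi$ in the run. We define $\s=\s_\phi$ as the function that has the sign of each quiet block and jumps exactly at the selected points. Each jump is at distance at least $\ell/2$ from the boundary of its contour, so the jumps are at least $\ell$ apart. If there is no quiet block, we take $\s\equiv1$ and regard the whole circle as a contour without a jump.

\subsection{The lower bound}
The contours and the remaining halves of quiet blocks partition a period. By superadditivity it suffices to prove the bound on each piece. On one of the remaining half blocks $\|\Phi\mp m\|_\infty\le2\ell^{-2}$ and $\|\eta\|_{L^2}\le\zeta$, so Lemma \ref{lem:loc}(a) applies.

Let $\Gamma$ be a contour. If it has no jump, put $Q=\s m$ and $\tau_\Gamma=0$. If it has a jump, we may assume that this is upward and at the origin, and we put $Q=q$ and $\tau_\Gamma=\tau$. In both cases $|\Phi-Q|\le2\ell^{-2}$ on $\Gamma$. Moreover the gradient of $\E^0_\Gamma$ at $Q$ is $O(\rme^{-c\ell})$ in the supremum norm. So its gradient at $\Phi$ is $O(\ell^{-2})$, and $\E^0_\Gamma[\Phi]\le\tau_\Gamma+C\ell^{-2}|\Gamma|$. Consequently
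\begin{equation}\label{far}
B_\Gamma[\phi|\Phi]\ge\E^0_\Gamma[\phi]-\tau_\Gamma-Cn/\ell\;.
\end{equation}

Suppose that $\Gamma$ has no jump, or that $\E^0_\Gamma[\phi]\ge\tau+\delta/2$. Then $\E^0_\Gamma[\phi]-\tau_\Gamma\ge cn$, by Eq.\eqref{peierls}. Since $\|\eta\|^2_{L^2(\Gamma)}\le16n\ell$, Eq.\eqref{far} gives the desired bound for large $\ell$.

In the remaining case $\Gamma$ has a jump and $\E^0_\Gamma[\phi]<\tau+\delta/2$, so $n\le C$. Extending $\phi$ by $\pm m$ outside $\Gamma$ costs at most $C\kappa\le\delta/2$. By Lemma \ref{lem:stab}, $\|\phi-q\|_{L^2(\Gamma)}\le\zeta/2$. Also $\|\Phi-q\|_{L^2(\Gamma)}\le C\ell^{-3/2}\le\zeta/2$, and $J*\eta(0)=0$. Lemma \ref{lem:loc}(b) completes the proof. \qed

\end{document}
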